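\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ap}{\operatorname{Ap}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Case}[1]{\smallskip\noindent{\bf\underline{#1}}}

\newtheorem{pro}{Proposition}[section]
\newtheorem{Lem}[pro]{Lemma}
\newtheorem{Theo}[pro]{Theorem}
\newtheorem*{Theoetoile}{Theorem}
\theoremstyle{definition}
\newtheorem{Defi}[pro]{Definition}
\newtheorem{Exa}[pro]{Example}
\newtheorem{Rem}[pro]{Remark}
\numberwithin{equation}{section}

\title[Five generators and decreasing Hilbert function]{Numerical semigroups with five generators and decreasing Hilbert function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct numerical semigroups with five generators whose Hilbert function decreases. They can be chosen to be complete intersections, and the decrease can be arbitrarily large at each of arbitrarily many consecutive levels. Hence Sally's monotonicity problem has a negative answer for monomial curves in affine $5$-space, even for complete intersections.

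\smallskip
\noindent\textsc{Keywords}: Ap\'ery set, complete intersections, Hilbert function, monomial curves, numerical semigroups, tangent cone.

\noindent\texttt{MSC2010}: primary 13D40, 13H10; secondary 13A30, 14H20, 20M14.
\end{abstract}

\maketitle

\section{Introduction}

The Hilbert function of a Noetherian local ring $(R,\m)$ assigns to each $n$ the minimal number of generators of $\m^n$. If $R$ is Cohen--Macaulay of dimension one, this function starts at $1$, never exceeds the multiplicity, and is eventually equal to it. It is non-decreasing when the associated graded ring is Cohen--Macaulay, but Herzog and Waldi \cite{HW} showed that it can decrease in general. Sally \cite{Sally} conjectured that this does not happen when the embedding dimension is small enough. Elias \cite{Elias} proved it in embedding dimension three, while Orecchia \cite{Orecchia} and Gupta and Roberts \cite{GR} found reduced rings with decreasing Hilbert function in all larger embedding dimensions.

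The problem has remained open for monomial curves, that is, for numerical semigroup rings. The example of Herzog and Waldi is a semigroup with ten generators. We know of no example with fewer generators in the literature, and the range from four to nine is recorded as open by D'Anna, Di Marca and Micale \cite{DDM}.

For Gorenstein rings, monotonicity was asked about by Rossi \cite[Problem 4.9]{Rossi}. It holds for many symmetric semigroups, in particular for large families of complete intersections (see \cite{AM,AMS,JZ}). Oneto, Strazzanti and Tamone \cite{OST} answered Rossi's question in the negative by duplicating semigroups which already have many generators. For complete intersections, monotonicity is stated as a long-standing conjecture in \cite{Put}.

In this work, we settle the case of five generators, both for arbitrary numerical semigroups and for complete intersections. More precisely, let $S$ be a numerical semigroup, let $M=S\setminus\{0\}$, and let $nM$ be the set of sums of $n$ elements of $M$, with $0M=S$. For any field $K$, the Hilbert function of $K[[S]]=K[[t^w\mid w\in S]]$ is
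$$H_S(n)=\#\bigl(nM\setminus (n+1)M\bigr).$$

Our argument has a point in common with that of Mir\'o-Roig and Tran \cite{MT}, who studied the weak Lefschetz property of the graded algebra attached to the Ap\'ery set of a semigroup with four generators. They work over a complete intersection defined by monomials and a binomial, split two consecutive graded pieces into a few blocks according to the exponent of one distinguished variable, and compare them block by block. We use a similar splitting with two distinguished generators $u,v$, to compare two consecutive values of $H_S$. No theorem of \cite{MT} is needed. The other three generators $x,y,z$ are close to each other, and only four blocks matter, indexed by $0,u,v$ and $2u$. We arrange that the first three blocks reach all residue classes modulo $x$ outside a small set. We then use a non-homogeneous relation among $x,y,z$ to make the block $2u$ reach that set early, and this forces the decrease.

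We prove the following (see Theorems~\ref{thm:decrease} and~\ref{thm:main}).

\begin{Theoetoile}
For all integers $r,\ell\geq 1$ there exist a complete intersection numerical semigroup $S$ of embedding dimension five and an integer $d$ such that
$$H_S(i)\leq H_S(i-1)-r\qquad\text{for } i=d+1,\ldots,d+\ell.$$
The same holds in every larger embedding dimension.
\end{Theoetoile}

The semigroups are explicit. For instance,
$$S=\langle 3427083,\ 3428568,\ 3429160,\ 10989000,\ 12468852\rangle$$
is a complete intersection with $H_S(2025)>H_S(2026)>\cdots>H_S(2066)$. The proof needs no machine computation. Together with Elias' theorem, our result decides the problem for monomial curves in every embedding dimension except four. We do not settle that case.

\section{Numerical semigroups and their Hilbert functions}

This section fixes the notation and contains the two general facts that we use. Throughout, $S$ is a numerical semigroup, $M=S\setminus\{0\}$ and $K$ is a field.

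\begin{Defi}
The \textit{Ap\'ery set} of $S$ with respect to $w\in M$ is $\Ap(S,w)=S\setminus(w+S)$. It has exactly one element in each residue class modulo $w$. The \textit{embedding dimension} of $S$ is its minimal number of generators. We say that $S$ is a \textit{complete intersection} if $K[[S]]$ is one.
\end{Defi}

\begin{Defi}
Fix a set of positive generators of $S$. A \textit{factorization} of $f\in S$ is an expression of $f$ as a sum of these generators, and its \textit{length} is the number of summands.
\end{Defi}

Thus $f\in nM$ if and only if $f$ has a factorization of length at least $n$. If $y$ is a generator, then $f\in y+(n-1)M$ if and only if some such factorization involves $y$.

The following special case of gluing goes back to Watanabe \cite{Wat}. We include the short proof.

\begin{pro}\label{pro:glue}
Let $w\in 2M$, let $d\geq 2$ be coprime to $w$, and let $S'$ be generated by $w$ and $d\cdot S=\{df\mid f\in S\}$. Then:
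\begin{enumerate}
\item[\rm (i)] The embedding dimension of $S'$ is one more than that of $S$. If $S$ is a complete intersection, so is $S'$.
\item[\rm (ii)] If $d=2$, then $H_{S'}(n)=H_S(n)+H_S(n-1)$ for all $n\geq1$.
\end{enumerate}
\end{pro}

\begin{proof}
The semigroup $S'$ is the disjoint union of the sets $jw+d\cdot S$ for $0\leq j<d$. Hence
$$K[[S']]\cong K[[S]][[W]]/(W^d-t^w).$$
The element $W^d-t^w$ is a non-zerodivisor in the square of the maximal ideal, which gives (i). Let $\m$ and $\m'$ be the maximal ideals of $K[[S]]$ and $K[[S']]$. If $d=2$, then $W^2\in\m^2$, so $(\m')^n=\m^n\oplus\m^{n-1}W$. This gives (ii).
\end{proof}

The first difference of $H_S$ is usually computed by comparing two sets defined in terms of the multiplicity (see \cite{CJZ,DDM}). We use two elements of $S$ instead. The resulting formula is the Euler characteristic of a graded piece of a Koszul complex on the Rees algebra, as in Huckaba and Marley \cite{HM}.

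\begin{pro}\label{pro:count}
Let $y,z\in M$ and $n\geq 2$. Put $Y=y+(n-1)M$, $Z=z+(n-1)M$ and
$$G_n=y+z+(n-2)M,\qquad P_n=nM\setminus(Y\cup Z),\qquad Q_n=(Y\cap Z)\setminus G_n.$$
Then
$$H_S(n-1)-H_S(n-2)=\#Q_n-\#P_n.$$
\end{pro}

\begin{proof}
For a cofinite subset $E\subset S$ write $c(E)=\#(S\setminus E)$, and set $c_j=c(jM)$. Since $\#\Ap(S,w)=w$, one has $c(w+E)=w+c(E)$ for $w\in M$. From $G_n\subset Y\cap Z$ and $Y\cup Z\subset nM$ we get
$$c(Y\cup Z)=c_n+\#P_n,\qquad c(Y\cap Z)=y+z+c_{n-2}-\#Q_n.$$
The sum of these two numbers is $c(Y)+c(Z)=y+z+2c_{n-1}$. Therefore $\#Q_n-\#P_n=c_n-2c_{n-1}+c_{n-2}$, and we conclude because $H_S(j)=c_{j+1}-c_j$.
\end{proof}

\section{The Hilbert function of a class of semigroups with five generators}

For the rest of the paper, $s\geq 1$ and $m\geq 5s+4$ are integers. We put
$$a=2m+1,\qquad b=3m+1,$$
and we assume that
\begin{equation}\label{eq:coprime}
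\gcd(s,78ab)=1\qquad\text{and}\qquad \gcd(b,5)=1.
\end{equation}
We consider the semigroup $S=\langle x,y,z,u,v\rangle$, where
\begin{equation}\label{eq:gens}
\begin{gathered}
x=234\,ab,\qquad y=x+4sb,\qquad z=x-15sa,\\
u=(234+516s)\,ab,\qquad v=(234+617s)\,ab.
\end{gathered}
\end{equation}
Then $0<z<x<y<u<v$. Since $3a-2b=1$, condition \eqref{eq:coprime} gives $\gcd(4b,15a)=1$ and $\gcd(s,x)=1$. Hence $\gcd(x,y,z)=1$, and $S$ is a numerical semigroup. Factorizations always refer to the generators \eqref{eq:gens}.

\begin{pro}\label{pro:CI}
If $a\geq 67s+30$, then $S$ is a complete intersection of embedding dimension five.
\end{pro}

\begin{proof}
The numerical semigroup $S_2=\langle 39,\,39+86s\rangle$ is a complete intersection of embedding dimension two. Put $\bar u=234+516s$ and $\bar v=234+617s$. In the identities
\begin{align*}
\bar v&=4(39+86s)+39(2+7s),\\
234a+4s&=28\,\bar u+2\,\bar v+234(a-30-67s),\\
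234b-15s&=5\,\bar u+3\,\bar v+234(b-8-19s)
\end{align*}
all coefficients on the right are non-negative. Moreover $\bar v$ is coprime to $6$, the number $y/b=234a+4s$ is coprime to $a$, and $z=a(234b-15s)$ is coprime to $b$. So Proposition~\ref{pro:glue}(i) applies successively to
$$S_3=\langle 6\cdot S_2,\bar v\rangle=\langle 234,\bar u,\bar v\rangle,\qquad S_4=\langle a\cdot S_3,\,y/b\rangle,\qquad S=\langle b\cdot S_4,\,z\rangle.\qedhere$$
\end{proof}

\subsection{The residue classes modulo $x$}
Set $\theta=sab$, so that
\begin{equation}\label{eq:theta}
\begin{gathered}
sx=234\,\theta,\qquad a(y-x)=4\,\theta,\qquad b(x-z)=15\,\theta,\\
u=x+516\,\theta,\qquad v=x+617\,\theta.
\end{gathered}
\end{equation}
We first list the short relations between the blocks $0$, $u$ and $v$.

\begin{Lem}\label{lem:table}
Let $w\in\{0,u,v,v-u\}$. The integer solutions of
$$w=\delta x+p(y-x)+q(z-x),\qquad |p|<21a,\quad |q|<14b,$$
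are exactly the triples $(\delta,p,q)=(\delta,ia,jb)$ given by the following table.
$$\begin{array}{c|c|l}
w&\delta&(i,j)\\ \hline
0&0&(-15,-4),\ (0,0),\ (15,4)\\ \hline
u&2s+1&(-18,-8),\ (-3,-4),\ (12,0)\\
 &3s+1&(-9,10)\\ \hline
v&2s+1&(-4,-11),\ (11,-7)\\
 &3s+1&(-10,3),\ (5,7),\ (20,11)\\ \hline
v-u&0&(-16,-11),\ (-1,-7),\ (14,-3)\\
 &s&(-7,7),\ (8,11)
\end{array}$$
\end{Lem}

\begin{proof}
Both $w$ and $x$ are divisible by $ab$. Reducing the equation modulo $a$ and modulo $b$ gives $p=ia$ and $q=jb$, with $|i|\leq 20$ and $|j|\leq 13$. By \eqref{eq:theta}, $w=\delta_0x+e\theta$, where $(\delta_0,e)$ is respectively
$$(0,0),\qquad (2s+1,48),\qquad (2s+1,149),\qquad (0,101).$$
After division by $ab$, the equation reads $234(\delta-\delta_0)=s(e-4i+15j)$. As $s$ is coprime to $234$, this means that
$$\delta=\delta_0+hs\qquad\text{and}\qquad 4i-15j=e-234h$$
for some integer $h$. Since $|4i-15j|\leq 275$, one has $h\in\{0,1\}$ if $w\neq0$, and $h\in\{-1,0,1\}$ if $w=0$. For fixed $h$, the solutions $(i,j)$ form a progression with step $(15,4)$, and the table lists its members in the allowed range. For $w=0$ and $h=\pm1$ there are none, because $(6,-14)$ and $(21,-10)$ are consecutive solutions of $4i-15j=234$.
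\end{proof}

Until Theorem~\ref{thm:decrease} we fix an integer $n$ with
\begin{equation}\label{eq:range}
41m+18\leq n\leq 14b-5s.
\end{equation}
Such an $n$ exists since $m\geq 5s+4$. A factorization is called \textit{long} if its length is at least $n$. We take $G_n,P_n,Q_n$ as in Proposition~\ref{pro:count}, for the generators $y$ and $z$. So $G_n$ consists of the elements having a long factorization which involves both $y$ and $z$. Notice that $x+G_n\subset G_n$ and that
\begin{equation}\label{eq:small}
14b<15a+4b<21a.
\end{equation}

For a sum $w=\alpha u+\beta v$ with $\alpha,\beta\in\N$, we put $|w|=\alpha+\beta$ and $\eps(w)=516\alpha+617\beta$. For $p,q,\ell\in\N$ we write
$$[w;p,q]_\ell=w+py+qz+(\ell-|w|-p-q)\,x.$$
This is a factorization of length $\ell$ whenever $|w|+p+q\leq\ell$. By \eqref{eq:theta},
\begin{equation}\label{eq:value}
[w;p,q]_\ell=\ell x+\Bigl(\eps(w)+\frac{4p}{a}-\frac{15q}{b}\Bigr)\theta.
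\end{equation}
By \eqref{eq:range}, we also have
\begin{equation}\label{eq:inG}
[w;p,q]_\ell\in G_n\qquad\text{if }\ p,q\geq1,\quad \ell\geq n,\quad |w|+p+q\leq 41m+18.
\end{equation}

The next lemma finds a small element of $G_n$ in every residue class. Its proof starts from the classical L-shaped diagram of the Ap\'ery set of three integers (see \cite{Rod}).

\begin{Lem}\label{lem:cover}
Every residue class modulo $x$ contains an element $g\in G_n$ of one of the following two types:
\begin{enumerate}
\item[\rm (i)] $g\leq nx+701\,\theta$;
\item[\rm (ii)] $g\leq nx+899\,\theta$ and $g=[2u;p_0,q_0]_n$ with $p_0+q_0\leq n-2$.
\end{enumerate}
\end{Lem}

\begin{proof}
Since $\gcd(x,y,z)=1$, the class contains an integer $py+qz$ with $p,q\geq1$. Choose one with $p+q$ minimal. By \eqref{eq:theta}, subtracting one of the vectors
$$(21a,-10b),\qquad (-6a,14b),\qquad (15a,4b)$$
from $(p,q)$ does not change the class, and each of them has positive coordinate sum. Therefore
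$$p\leq 21a,\qquad q\leq 14b,\qquad\text{and}\qquad p\leq 15a\ \text{ or }\ q\leq 4b.$$
By Lemma~\ref{lem:table}, modulo $x$ one has
$$u\equiv 12ay\equiv -9ay+10bz,\qquad v\equiv 5ay+7bz,\qquad 2u\equiv 9ay-4bz.$$
If $p+q\leq n$, we take $g=[0;p,q]_n\in G_n$. Assume now that $p+q>n$. In each of the following cases, $g$ lies in the given class, and $g\in G_n$ by \eqref{eq:inG}.

\Case{Case 1: $p\leq 5a$.}
Then $q>n-5a\geq 31m+13>10b$. We take $g=[u;p+9a,q-10b]_n$, using $1+14a+4b=40m+19$.

\Case{Case 2: $p>5a$ and $q>7b$.}
Then $p\leq 15a$. We take $g=[v;p-5a,q-7b]_n$, using $1+10a+7b=41m+18$.

\Case{Case 3: $p>12a$ and $q\leq 7b$.}
We take $g=[u;p-12a,q]_n$, using $1+9a+7b=39m+17$.

\smallskip
In all the choices made so far, $\eps(w)\leq 617$ and the coefficient of $y$ is at most $21a$. By \eqref{eq:value}, $g\leq nx+(617+84)\theta$, so $g$ is of type (i).

\Case{Case 4: $5a<p\leq 12a$ and $q\leq 7b$.}
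Then
$$p>n-7b\geq 20m+11>9a,\qquad q>n-12a\geq 17m+6>17b/3.$$
We take $g=[2u;p-9a,q+4b]_n$, using $2+3a+11b=39m+16$. Since $p-9a\leq 3a$ and $q+4b>29b/3$, formula \eqref{eq:value} gives $g\leq nx+(1032+12-145)\theta$. So $g$ is of type (ii).
\end{proof}

\begin{Lem}\label{lem:blocks}
Let $f\in S\setminus G_n$. Then:
\begin{enumerate}
\item[\rm (i)] Every factorization of $f$ has length less than $14b$.
\item[\rm (ii)] Every long factorization of $f$ has the form $[w;p,q]_\ell$ with $w\in\{0,u,v\}$.
\end{enumerate}
\end{Lem}

\begin{proof}
Take $g\equiv f \pmod x$ as in Lemma~\ref{lem:cover}. Since $x+G_n\subset G_n$ and $f\notin G_n$, we have
\begin{equation}\label{eq:bound}
f<g\leq nx+899\,\theta.
\end{equation}
The smallest generator is $z$. By \eqref{eq:theta} and \eqref{eq:range},
$$14bz=14bx-210\,\theta\geq nx+5sx-210\,\theta=nx+960\,\theta>f.$$
This proves (i).

Now let $f=[w;p,q]_\ell$ be a long factorization with $|w|\geq 2$. By (i), $q<14b$, so \eqref{eq:value} gives
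$$f>nx+(\eps(w)-210)\,\theta.$$
If $w$ is not $2u$, then $\eps(w)\geq 516+617$, whence $f>nx+923\,\theta$. This contradicts \eqref{eq:bound}.

If $w$ is $2u$, then $g>f>nx+822\,\theta$. So $g$ is not of type (i), and $g=[2u;p_0,q_0]_n$ with $p_0+q_0\leq n-2$. Thus $(p-p_0)y+(q-q_0)z\equiv0\pmod x$, and both $p+q$ and $p_0+q_0$ are less than $14b$. By Lemma~\ref{lem:table}, the vector $(p-p_0,q-q_0)$ is zero or $\pm(15a,4b)$, and \eqref{eq:small} excludes the latter. Therefore $f=g+(\ell-n)x\geq g$, which again contradicts \eqref{eq:bound}.
\end{proof}

\subsection{The decrease of the Hilbert function}
We can now estimate the two sets of Proposition~\ref{pro:count}.

\begin{pro}\label{pro:P}
One has $\#P_n\geq 2s$.
\end{pro}

\begin{proof}
We show that $kx\in P_n$ for $n\leq k<n+2s$. Clearly $kx\in nM$. Let $kx=[w;p,q]_\ell$ be a long factorization. We have to prove that $p=q=0$.

Since $kx<nx+468\,\theta<14bz$, one has $\ell<14b$. Then \eqref{eq:value} gives $\eps(w)-210<468$, so $w\in\{0,u,v\}$. The factorization can be rewritten as
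$$w=(k-\ell+|w|)\,x-p(y-x)-q(z-x),$$
and Lemma~\ref{lem:table} applies. If $w$ is $u$ or $v$, it gives $k-\ell+1\geq 2s+1$, which is impossible because $k<n+2s$ and $\ell\geq n$. So $w=0$, and $(p,q)$ is $(0,0)$ or $(15a,4b)$. As $p+q<14b$, it follows from \eqref{eq:small} that $p=q=0$.
\end{proof}

\begin{pro}\label{pro:Q}
One has $\#Q_n\leq s$.
\end{pro}

\begin{proof}
Let $f\in Q_n$. Then $f$ has a long factorization involving $y$ and another involving $z$, but none involving both. By Lemma~\ref{lem:blocks},
$$f=[w;p,0]_{\ell}=[w';0,q]_{\ell'},$$
where $w,w'\in\{0,u,v\}$, $\ell,\ell'\geq n$ and $0<p,q<14b$. Hence $w'-w\equiv py-qz\pmod x$. So either $(p/a,-q/b)$ occurs in the table of Lemma~\ref{lem:table} for $w'-w$, or its negative occurs for $w-w'$.

The table has exactly five entries whose coordinates are non-zero and of opposite signs. They lead to the following cases. Each displayed equality follows from \eqref{eq:value} and $sx=234\,\theta$.

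\Case{Case 1: $(w,w',p,q)=(u,0,9a,10b)$.}
Then
$$f=[u;9a,0]_\ell=\ell x+552\,\theta=[v;10a,7b]_\ell.$$

\Case{Case 2: $(w,w',p,q)=(v,0,10a,3b)$.}
Then
$$f=[v;10a,0]_\ell=\ell x+657\,\theta=[u;3a,7b]_{\ell+s}.$$

\Case{Case 3: $(w,w',p,q)=(0,v,11a,7b)$.}
Then
$$f=[v;0,7b]_{\ell'}=\ell' x+512\,\theta=[u;14a,4b]_{\ell'}.$$

\Case{Case 4: $(w,w',p,q)=(u,v,14a,3b)$.}
Then
$$f=[u;14a,0]_\ell=\ell x+572\,\theta=[0;5a,10b]_{\ell+3s}.$$

For the right-hand sides in these four cases, the number of summands other than $x$ is respectively
$$41m+18,\qquad 27m+11,\qquad 40m+19,\qquad 40m+15.$$
So $f\in G_n$ by \eqref{eq:inG}, and these cases do not occur.

\Case{Case 5: $(w,w',p,q)=(v,u,7a,7b)$.}
Then
$$f=[v;7a,0]_\ell=\ell x+645\,\theta=[2u;3a,11b]_{\ell-s}.$$
Since $2+3a+11b=39m+16$ and $f\notin G_n$, it follows from \eqref{eq:inG} that $\ell-s<n$.

\smallskip
Thus $Q_n\subset\{\ell x+645\,\theta\mid n\leq\ell<n+s\}$.
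\end{proof}

These two estimates give the decrease.

\begin{Theo}\label{thm:decrease}
Let $S$ be the semigroup defined in \eqref{eq:gens}. Then
$$H_S(i)\leq H_S(i-1)-s\qquad\text{for all}\quad 41m+17\leq i\leq 42m+13-5s.$$
\end{Theo}

\begin{proof}
The integer $n=i+1$ satisfies \eqref{eq:range}. By Propositions~\ref{pro:count}, \ref{pro:P} and~\ref{pro:Q},
$$H_S(i)-H_S(i-1)=\#Q_n-\#P_n\leq s-2s.\qedhere$$
\end{proof}

\begin{Exa}
(i) For $s=1$ and $m=9$ we obtain
$$S=\langle 124203,\ 124488,\ 124600,\ 399000,\ 452732\rangle,$$
with $H_S(386)<H_S(385)$. The five generators are minimal, since $y<2z$ and $3y<u<v<4z$.

(ii) For $s=1$ and $m=49$ we obtain the semigroup displayed in the introduction. Here $a=99$ and $b=148$, so Proposition~\ref{pro:CI} applies. Its proof shows that $K[[S]]$ is the quotient of $K[[X,Y,Z,U,V]]$ by the ideal
$$(U^{39}-X^{125},\ V^6-U^4X^9,\ Y^{99}-U^{28}V^2X^2,\ Z^{148}-U^5V^3X^{121}).$$
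\end{Exa}

It remains to deduce the statement announced in the introduction.

\begin{Theo}\label{thm:main}
Let $\nu\geq5$ and $r,\ell\geq1$ be integers. There exist a complete intersection numerical semigroup $S$ of embedding dimension $\nu$ and an integer $d$ such that
$$H_S(i)\leq H_S(i-1)-r\qquad\text{for } i=d+1,\ldots,d+\ell.$$
\end{Theo}

\begin{proof}
Let $\nu=5$. Choose $s\geq r$ coprime to $78$, and let $m$ be a large multiple of $5s$. Then $a\equiv b\equiv1\pmod{5s}$, so \eqref{eq:coprime} holds. By Proposition~\ref{pro:CI}, $S$ is a complete intersection of embedding dimension five. By Theorem~\ref{thm:decrease}, the required inequality holds for $m-5s-3\geq\ell$ consecutive values of $i$.

For $\nu>5$ we use induction. Take a semigroup for the parameters $(\nu-1,r,\ell+1)$, and apply Proposition~\ref{pro:glue} with multiplier $2$ and any odd $w\in 2M$. The result is a complete intersection of embedding dimension $\nu$. Each first difference of its Hilbert function is the sum of two consecutive first differences for the original semigroup, so it is at most $-2r$ at $\ell$ consecutive levels.
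\end{proof}

\begin{Rem}
Arslan, Mete and \c{S}ahin \cite{AMS} asked whether gluing preserves the monotonicity of the Hilbert function. In the proof of Proposition~\ref{pro:CI}, the semigroup $S_3$ has non-decreasing Hilbert function by \cite{Elias}, and $S$ is obtained from it by gluing twice with $\N$. By Theorem~\ref{thm:decrease}, one of these two gluings destroys monotonicity.
\end{Rem}

\end{document}
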